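\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\D}{\mathbf{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[The non-relativistic limit of the Euler-Nordstr\"om system]{The Non-Relativistic Limit of the Euler-Nordstr\"om System: Sharp Radiation Thresholds, Optimal Rate, and Vanishing Cosmological Constant}
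\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the limit $c\to\infty$ of the Euler-Nordstr\"om system for every cosmological constant $\kappa^2\ge0$ and for fluid data in $H^s$, $s>5/2$. The solutions converge to the Euler-Poisson solution throughout its lifespan whenever the initial potential is $o(c^{3/2})$ and its time derivative is $o(c^2)$. Both thresholds are sharp: at the critical size the limit solves the Euler-Poisson system with an explicitly shifted initial velocity. For the prepared data of Speck we improve the rate of convergence from $c^{-1}$ to $c^{-2}$, which is optimal. The proofs combine energy currents localized to unit balls with local energy decay for the Klein-Gordon equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Euler-Nordstr\"om system EN$^c_\kappa$ couples a relativistic perfect fluid to a scalar gravitational potential. Here $c$ is the speed of light and $\kappa^2$ is the cosmological constant. Speck proved local well-posedness in \cite{Sp1}, and in \cite[Theorem 11.2]{Sp2} he proved convergence as $c\to\infty$ to the Euler-Poisson system EP$_\kappa$. His theorem assumes that $\kappa>0$, that the fluid data are an $H^N$ perturbation of a uniform quiet fluid with $N\ge4$, and that the gravitational data are \emph{prepared}, that is, copied from the Newtonian solution. It gives an error $O(c^{-1})$ on a short time interval, in $H^{N-1}$ for the fluid and in $H^{N+1}$ for the potential. In this article we find the true rate, remove the restriction $\kappa>0$, and determine how large unprepared gravitational data may be.

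We first recall some related work. The use of uniform energy estimates in singular hyperbolic limits goes back to Klainerman and Majda \cite{KM}, and the use of dispersion for unprepared data to Ukai \cite{U}. Rendall \cite{R} justified the Newtonian limit of the Vlasov-Einstein system. Calogero and Lee \cite{CL} did so for the Vlasov-Nordstr\"om system, and Bauer \cite{B} obtained post-Newtonian corrections for it. For isolated polytropic bodies in the Euler-Einstein system, Oliynyk established the Newtonian limit \cite{O1} and, for specially chosen data, a first post-Newtonian expansion throughout the Newtonian lifespan \cite{O2}. Liu and Oliynyk \cite{LO} treated perturbations of an expanding background on $\R^3$. The closest precedent for our unprepared data is Oliynyk's fast Newtonian limit \cite{O3} for the Euler-Einstein system. It allows radiation in weighted Sobolev spaces with the same order of magnitude as the Newtonian potential, which corresponds to $\Psi(0)=O(1)$ and $\partial_t\Psi(0)=O(c)$ below.

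The following is an informal version of Theorems \ref{T:main} and \ref{T:sharp}. We write $\Psi$ for the deviation of the potential from its background value, and $\omega=(\kappa^2-\Delta)^{1/2}$.

\begin{maintheorem}
Let $\kappa\ge0$ and $s>5/2$. Fix fluid data with velocity $v_0$ that are an $H^s$ perturbation, of any size, of a uniform quiet fluid.
\begin{enumerate}
\item[(a)] Suppose that $c^{-3/2}\Psi(0)\to f$ in $H^{s+1}$ and $c^{-2}\partial_t\Psi(0)\to g$ in $H^s$. Then the EN$^c_\kappa$ solutions converge to the EP$_\kappa$ solution with initial velocity $v_0-\nabla K_f-\nabla\omega^{-2}g$ on every compact subinterval of its lifespan, where
\begin{equation}\label{E:K}
K_f=\frac12\int_0^\infty\Big(|\cos(\tau\omega)f|^2+|\nabla\omega^{-1}\sin(\tau\omega)f|^2\Big)\,d\tau .
\end{equation}
In particular, the usual Newtonian limit holds if $\Psi(0)=o(c^{3/2})$ and $\partial_t\Psi(0)=o(c^2)$. Neither $o$ can be replaced by $O$.
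\item[(b)] If $\Psi(0)=o(c)$ and $\partial_t\Psi(0)=o(c^2)$, then the fluid converges uniformly in time with no loss of derivatives. The threshold $o(c)$ is sharp.
\item[(c)] For prepared data the error is $O(c^{-2})$, in the norms of \cite{Sp2} when $\kappa>0$. This rate is optimal.
\end{enumerate}
\end{maintheorem}

When $\kappa=0$, a uniform fluid cannot be static. The background then depends on time, and the limit is the Euler-Poisson system of Newtonian cosmology. Parts (a) and (b) also hold for isolated polytropic bodies, for which the limit at $\kappa=0$ is the classical Euler-Poisson system (Theorem \ref{T:vac}). We take the equation of state to be $C^\infty$, whereas \cite{Sp2} requires only $C^{N+1}$. When $\kappa=0$, part (c) requires the prepared data to be square integrable; for compactly supported perturbations, this means that the excess mass is zero.

The difficulty in (a) is that a wave of amplitude $c^{3/2}$ drives the fluid at speeds of order $c^{1/2}$, so no Sobolev norm of the solution stays bounded. However, the wave spends only a time of order $c^{-1}$ near a given point. The velocity is therefore bounded in $L^2_t$ on each unit ball, and this is enough to close energy estimates one ball at a time. The term $\nabla K_f$ is the impulse of a ponderomotive force, like the one that acts on a particle in a rapidly oscillating field \cite[\S30]{LL}.

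\subsection{Outline of the paper}
Section \ref{S:not} fixes notation. Sections \ref{S:sys} and \ref{S:data} describe the systems and the data. In Section \ref{S:c} we change variables and record how the equations depend on $c$. Section \ref{S:en} contains the localized energy estimates. In Section \ref{S:ex} we prove existence on the Newtonian time interval by continuous induction. The main theorems are stated and proved in Section \ref{S:main}. The appendices collect Klein-Gordon and Sobolev estimates.

\section{Remarks on the Notation}\label{S:not}

We fix $s>5/2$ and $\kappa\ge0$, choose units with $4\pi G=1$, and set
\[
\ep=c^{-1},\qquad \Lambda=(1-\Delta)^{1/2},\qquad \omega=(\kappa^2-\Delta)^{1/2},\qquad \mm=\min(1,\ep\omega^{-1}).
\]
By dominated convergence, $\mm\to0$ strongly on $H^k=H^k(\R^3)$ as $c\to\infty$. The symbol $\nabla$ is the spatial gradient. When a vector $\xi\in\R^3$ is added to an array in $\R^5$, it stands for $(0,0,\xi)$.

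\subsection{Norms}
For $k\ge1$, let $Y^k$ be the completion of $C_c^\infty$ in the norm $\|\omega F\|_{H^{k-1}}$. Thus $Y^k=H^k$ if $\kappa>0$, and $Y^k=\{F\in L^6:\nabla F\in H^{k-1}\}$ if $\kappa=0$. In both cases $\nabla\omega^{-2}:H^{k-1}\to Y^{k}$ is bounded. We put
\[
X^k=H^k\times H^k\times(Y^k)^3,\qquad \|F\|_{\M^k}=\|F\|_{L^\infty}+\|\nabla F\|_{H^{k-1}}.
\]
For $z\in\mathbb Z^3$, let $B_z$ and $B_z^*$ be the balls about $z$ of radii $1$ and $2$. With $\langle x\rangle=(1+|x|^2)^{1/2}$, define
\[
\|F\|_{k,z}=\|\langle x-z\rangle^{-1}\Lambda^kF\|_{L^2},\qquad
\tn{F}^2=\sup_z\int\|F(t)\|_{s+1,z}^2\,dt,
\]
where the integral is over the time interval under consideration.

\subsection{Constants}
Estimates are asserted for all large $c$. Constants $C_0$ depend only on the equation of state, the family of data, and the Newtonian solution on $[0,T]$. Constants implied by $\lesssim$ may also depend on the numbers $M,M'$ in the induction hypotheses below. For fixed $M,M'$, the symbol $o(1)$ denotes a quantity that tends to $0$ as $c\to\infty$. All of these are uniform in $t$, in $z$, and in the time $T_*\le T$ up to which the induction hypotheses are assumed.

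\section{The EN$^c_\kappa$ System and Its Formal Limit}\label{S:sys}

\subsection{The equations}
The unknowns are the entropy $\eta$, the pressure $p$, the velocity $v$, and the potential $\Phi=c^2\phi$. We write $W=(\eta,p,v)$. The equation of state gives the proper energy density as $c^2\RR_c(\eta,p)$. We assume that $\RR_c$ and $\RR_\infty$ are smooth on $(0,\infty)^2$ and that
\begin{equation}\label{E:eos}
\RR_\infty>0,\qquad\partial_p\RR_\infty>0,\qquad \RR_c-\RR_\infty=O(\ep^2)\ \text{ in }C^k_{\rm loc}\text{ for every }k.
\end{equation}
Put $\D=\partial_t+v\cdot\nabla$, $\gamma=(1-\ep^2|v|^2)^{-1/2}$, $\mu=\RR_c+\ep^2p$, and $q=\mu/\partial_p\RR_c$. The EN$^c_\kappa$ system is
\begin{align}
\D\eta&=0,\label{E:1}\\
q^{-1}\D p+\ep^2\gamma^2v\cdot\D v+\dv v&=-3\D\phi,\label{E:2}\\
\mu\gamma^2\big(\D v+\ep^2\gamma^2(v\cdot\D v)v\big)+\ep^2\gamma^2v\,\D p+\nabla p&=-\mu\big(\nabla\Phi+\gamma^2v\,\D\phi\big),\label{E:3}\\
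\ep^2\partial_t^2\Phi-\Delta\Phi+\kappa^2\Phi&=-S,\label{E:4}
\end{align}
where $S=e^{4\phi}(\RR_c-3\ep^2p)$. These are equations (4.1)--(4.4) of \cite{Sp2}, written for $p$ instead of $P=e^{4\phi}p$.\footnote{The factor $\gamma^2$ on the right of \eqref{E:3} is misprinted as $\gamma^{-2}$ in the arXiv version of \cite{Sp2}. The derivation in Section 3 there gives $\gamma^2$.}

The system is symmetric hyperbolic in $(W,\Phi,\partial_t\Phi,\nabla\Phi)$ wherever the matrix multiplying $\D W$ is positive. For fixed $c$ we may therefore use the classical theory \cite{K,Maj}: $H^s$ perturbations of a background launch unique local solutions that are continuous in $H^s$. These continue as long as their $H^s$ norm stays bounded and their values stay in a compact subset of the region of hyperbolicity.

\subsection{The uniform quiet fluid}
Fix $\bar\eta,\bar p>0$, and let $\bar\varrho_\infty=\RR_\infty(\bar\eta,\bar p)$. The background is an $x$-independent solution $\bar W_c=(\bar\eta,\bar p_c,0)$, $\bar\Phi_c=c^2\bar\phi_c$. Bars always denote background values.

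If $\kappa>0$, we take as in \cite{Sp2} $\bar p_c=\bar p_\infty=\bar p$ and the constant $\bar\Phi_c=O(1)$ that solves $\kappa^2\bar\Phi_c+\bar S=0$. We put $a(t)\equiv1$.

If $\kappa=0$, we fix $H\in\R$ and solve $\bar p_c'=-3\bar q\bar\phi_c'$, $\bar\phi_c''=-\bar S$ with $(\bar p_c,\bar\phi_c,\bar\phi_c')(0)=(\bar p,0,H)$. This ODE is a regular $O(\ep^2)$ perturbation of the one for $c=\infty$, whose solution $(\bar p_\infty,\log a)$ is determined by
\[
(\log a)''=-\bar\varrho_\infty a,\qquad a(0)=1,\qquad a'(0)=H,\qquad a^3\RR_\infty(\bar\eta,\bar p_\infty)=\bar\varrho_\infty .
\]
In both cases, on any interval $[0,T]$ on which $\bar p_\infty>0$ is defined,
\begin{equation}\label{E:bg}
\bar p_c-\bar p_\infty=O(\ep^2),\qquad\bar\phi_c-\log a=O(\ep^2)\qquad\text{in every }C^k([0,T]).
\end{equation}
We set $\Psi=\Phi-\bar\Phi_c$.

\subsection{The EP$_\kappa$ system}
The formal limit of \eqref{E:1}--\eqref{E:4} is
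\begin{equation}\label{E:EP}
\begin{gathered}
\D\eta=0,\qquad\partial_t\varrho+\dv(\varrho v)=0,\qquad \D(av)+a\RR_\infty^{-1}\nabla p=-a\nabla\Psi,\\
\varrho=a^3\RR_\infty(\eta,p),\qquad\omega^2\Psi=-a(\varrho-\bar\varrho_\infty).
\end{gathered}
\end{equation}
The last equation is understood as $\nabla\Psi=-a\nabla\omega^{-2}(\varrho-\bar\varrho_\infty)$. For $\kappa>0$ this is the system EP$_\kappa$ of \cite{Sp2}. We call a solution $W_\infty$ \emph{regular on $[0,T]$} if $W_\infty-\bar W_\infty\in C([0,T];X^s)$ and $\eta_\infty,p_\infty$ have positive lower bounds. For local existence, see Remark \ref{R:EP}.

\section{The Initial Data}\label{S:data}

The fluid data $W_0=(\eta_0,p_0,v_0)$ do not depend on $c$. We assume that $\eta_0,p_0>0$ and $W_0-(\bar\eta,\bar p,0)\in H^s$. The gravitational data are
\begin{equation}\label{E:data}
\Psi(0)=c^{3/2}f_c,\qquad\partial_t\Psi(0)=c^2g_c,\qquad (f_c,g_c)\to(f,g)\ \text{ in }H^{s+1}\times H^s .
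\end{equation}
By Lemma \ref{L:K}, $\nabla K_f\in H^s$. \emph{From now on, $W_\infty$ is a solution of \eqref{E:EP} that is regular on an interval $[0,T]$ and has the data}
\begin{equation}\label{E:kick}
W_\infty(0)=\big(\eta_0,\ p_0,\ v_0-\nabla K_f-\nabla\omega^{-2}g\big).
\end{equation}
No smallness of $T$ is assumed.

We say that the data are \emph{prepared} if $\Psi(0)=\Psi_0$ and $\partial_t\Psi(0)=\Psi_1$, where $\Psi_0,\Psi_1\in L^2$ solve
\begin{equation}\label{E:prep}
\omega^2\Psi_0=\bar\varrho_\infty-\varrho_0,\qquad\omega^2\big(\Psi_1-a'(0)\Psi_0\big)=\dv(\varrho_0v_0),\qquad\varrho_0=\RR_\infty(\eta_0,p_0).
\end{equation}
These are the Cauchy data of the Newtonian potential. They lie in $H^{s+2}\times H^{s+1}$, and \eqref{E:data} holds with $f=g=0$. If $\kappa>0$, they always exist and are the data used in \cite{Sp2}. If $\kappa=0$ and the perturbation has compact support, they exist exactly when $\int(\varrho_0-\bar\varrho_\infty)\,dx=0$, as the Fourier transform shows.

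Finally, we fix a compact set $\KK\subset(0,\infty)^2\times\{b\in\R^3:|b|<1\}\times\R$, symmetric under $b\mapsto-b$, whose interior contains the closure of the range of $(\eta_\infty,p_\infty,0,\log a)$.

\section{The Dependence of the Equations on $c$}\label{S:c}

\subsection{Conserved density and momentum per particle}
Define
\[
h=\exp\Big(\ep^2\int_{\bar p}^p\frac{dp'}{\mu(\eta,p')}\Big),\qquad n=\frac\mu h,\qquad\varrho=ne^{3\phi}\gamma,\qquad w=he^\phi\gamma v,
\]
\[
\beta=(h^2e^{2\phi}+\ep^2|w|^2)^{-1/2},\qquad\alpha=h^2e^{2\phi}\beta .
\]
Then $v=\beta w$, $\alpha=he^\phi/\gamma$, and $S=\varrho\alpha-4\ep^2P$. We have $\partial_p\log n=q^{-1}$, $\partial_p\log h=\ep^2/\mu$, and $\D\log\gamma=\ep^2\gamma^2v\cdot\D v$. Hence \eqref{E:1}--\eqref{E:3} are equivalent to
\begin{equation}\label{E:can}
\D\eta=0,\qquad\partial_t\varrho+\dv(\varrho v)=0,\qquad\D w+\alpha\mu^{-1}\nabla p=-\alpha\nabla\Psi .
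\end{equation}
Since $\varrho\alpha=e^{4\phi}\mu$, it follows that
\begin{equation}\label{E:mom}
\partial_t(\varrho w)+\partial_j(\varrho v^jw)+\nabla P=-S\nabla\Psi .
\end{equation}
We will use the variables
\[
U=(\eta,\varrho,w),\qquad y=(\eta,\varrho,\ep w,\phi),\qquad\sigma=\varrho-\bar\varrho,\qquad\psi=\ep\Psi,\qquad\Pi=\ep^2\partial_t\Psi .
\]
Note that $\bar U$ is constant in time and that $\phi=\bar\phi_c+\ep\psi$. The field equation becomes
\begin{equation}\label{E:field}
\ep^2\partial_t^2\Psi+\omega^2\Psi=-a\sigma-r,\qquad r:=S-\bar S-a\sigma .
\end{equation}

The symbol $\FF$ stands for any $c$-dependent, possibly array-valued, function of $(t,y)$ that is bounded uniformly in $c$ together with each of its derivatives. The symbol $\PP$ stands for any polynomial in $w$ of degree at most two with coefficients $\FF$.

\begin{lemma}\label{L:str}
Suppose that $(\eta,p,\ep v,\phi)$ takes values in $\KK$.
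\begin{enumerate}
\item[(i)] The fluid equations take the form
\begin{equation}\label{E:U}
\partial_tU+\A^j\partial_jU+\B^j\partial_j\psi=-a\nabla\Psi,
\end{equation}
where $\A^j=v^jI+E^j$ and $\B^j\partial_j\psi=c(\alpha-a)\nabla\psi+\ep(\FF+\FF w)\nabla\psi$. The matrices $E^j$ are of type $\FF$. There is a uniformly positive symmetric matrix $\mathcal H$ of type $\FF$ such that each $\mathcal H\A^j$ is symmetric.
\item[(ii)] There are smooth functions $\mathsf p,\mathsf E^j$, independent of $c$, such that
\begin{gather}
p=\mathsf p(\eta,\varrho,\phi)+\ep^2\PP,\qquad\beta=e^{-\phi}+\ep^2\PP,\qquad E^j=\mathsf E^j(\eta,\varrho,\phi)+\ep^2\PP,\label{E:exp}\\
r=\ep\FF\psi+\ep^2(\FF+\FF w)(U-\bar U).\label{E:r}
\end{gather}
\item[(iii)] Let $\theta=c\log(he^\phi/a)$. Then $\theta=\psi+\ep\FF$, and both $v$ and $c(\alpha-a)$ have the form $c\,G(t,\ep w,\ep\theta)$ with $G$ smooth, independent of $c$, and $G(t,0,0)=0$. Moreover,
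\begin{equation}\label{E:tay}
|v-w/a|+|c(\alpha-a)-a\psi|\le C_0\,\ep(1+|w|+|\psi|)^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the map $(\eta,p,b,\phi)\mapsto y$, where $b=\ep v$. For $c=\infty$ we have $h=1$ and $n=\RR_\infty$, and the map is a diffeomorphism onto its image. By \eqref{E:eos}, the map for finite $c$ and its inverse are $O(\ep^2)$ perturbations of these in every $C^k$, near $\KK$ and its image respectively. After multiplication by a fixed cutoff, $p,\mu^{-1},\alpha,\beta,P,S$ are therefore of type $\FF$ and are even in $\ep w$, and $h=1+\ep^2\FF$. By Taylor's formula in $\ep w$, each differs by $\ep^2\PP$ from its value at $c=\infty$, $\ep w=0$.

Expand $\dv v$ and $\nabla p$ in \eqref{E:can} by the chain rule. Since $\nabla\phi=\ep\nabla\psi$, this gives \eqref{E:U}, and the nonzero rows of $E^j$ are $\varrho\,\partial v^j/\partial U$ and $\alpha\mu^{-1}\partial p/\partial U$. The formula for $\beta$ gives $\partial v/\partial(\eta,\varrho)=\ep^2\FF w$, and evenness gives $\partial p/\partial w=\ep^2\FF w$ and $\partial\beta/\partial w=\ep^2\FF w$. Thus $E^j$ is of type $\FF$, and \eqref{E:exp} holds.

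These formulas also show that $\mathcal D=\partial W/\partial U$, taken at fixed $\phi$, is of type $\FF$. Up to $O(\ep)$ it is block diagonal with uniformly invertible blocks. The left sides of \eqref{E:1}--\eqref{E:3} are $A\,\D W+\mathcal C^j\partial_jW$, where $A,\mathcal C^j$ are symmetric and of type $\FF$. The matrix $A$ is uniformly positive, since its off-diagonal block is $O(\ep)$. Hence $E^j=\mathcal D^{-1}A^{-1}\mathcal C^j\mathcal D$, and we may take $\mathcal H=\mathcal D^TA\mathcal D$.

By \eqref{E:bg}, $S-a\varrho=\varrho(e^\phi-a)+\ep^2\PP=\ep\FF\psi+\ep^2\PP$. Subtracting the background value gives \eqref{E:r}. For (iii), insert $he^\phi=ae^{\ep\theta}$ in the definitions of $\beta$ and $\alpha$, and expand to first order.
\end{proof}

\subsection{Subtracting the gravitational impulse}
Define
\[
\zeta=-\int_0^ta\nabla\Psi\,dt',\qquad Z=(\zeta,\psi),\qquad u=U-\bar U-\zeta,\qquad L=\partial_t+\A^j\partial_j .
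\]
Then \eqref{E:U} reads
\begin{equation}\label{E:u}
Lu=-\A^j\partial_j\zeta-\B^j\partial_j\psi .
\end{equation}
Applying $a\nabla\omega^{-2}$ to \eqref{E:field} and integrating by parts in time gives
\begin{equation}\label{E:zeta}
\zeta(t)=\nabla\omega^{-2}\Big(a\Pi(t)-g_c+\int_0^t\big(a^2\sigma+ar-a'\Pi\big)\,dt'\Big).
\end{equation}
In particular $\zeta\in H^{s+1}$, so \eqref{E:u} loses no derivatives.

The Newtonian counterparts are $w_\infty=av_\infty$, $U_\infty=(\eta_\infty,\varrho_\infty,w_\infty)$, $\sigma_\infty=\varrho_\infty-\bar\varrho_\infty$, and
\[
\zeta_\infty=\nabla\omega^{-2}\Big(-g+\int_0^ta^2\sigma_\infty\,dt'\Big),\qquad u_\infty=U_\infty-\bar U_\infty-\zeta_\infty .
\]
With $\A^j_\infty=v_\infty^jI+\mathsf E^j(\eta_\infty,\varrho_\infty,\log a)$ and $L_\infty=\partial_t+\A_\infty^j\partial_j$, the system \eqref{E:EP} reads
\begin{equation}\label{E:uinf}
L_\infty u_\infty=-\A_\infty^j\partial_j\zeta_\infty .
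\end{equation}
The last three components of $u_\infty(0)$ are $v_0-\nabla K_f\in H^s$, and $\partial_tu_\infty\in C([0,T];L^2)$. Hence $u_\infty\in C([0,T];H^s)$. Since $\ep\psi(0)=\ep^{1/2}f_c\to0$ in $H^{s+1}$, we also have
\begin{equation}\label{E:u0}
u(0)\to u_\infty(0)+\nabla K_f\quad\text{in }H^s .
\end{equation}

\begin{remark}\label{R:EP}
The system \eqref{E:uinf} is symmetrizable, and the affine Volterra map $\sigma_\infty\mapsto\zeta_\infty$ is Lipschitz from $C_tH^k$ to $C^1_tY^{k+1}$. The usual iteration, bounded in $H^s$ and contracting in $H^{s-1}$, therefore gives a unique regular solution with the data \eqref{E:kick} for some $T>0$, also when $\kappa=0$.
\end{remark}

\section{Localized Energy Currents}\label{S:en}

Following \cite{C,Sp2}, we estimate the fluid by means of energy currents, but we use a separate current on each ball. Put
\[
b_z(t)=1+\|Z(t)\|_{W^{1,\infty}(B_z^*)}+\|\Pi(t)\|_{L^\infty(B_z^*)} .
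\]
Consider the following hypotheses on an interval $[0,T_*]\subset[0,T]$:
\begin{gather}
(\eta,p,\ep v,\phi)\text{ takes values in }\KK,\tag{H1}\\
\sup_t\|u\|_{W^{1,\infty}}\le M,\qquad\sup_z\|b_z\|_{L^2(0,T_*)}\le M.\tag{H2}
\end{gather}
It is important that the supremum over $z$ stands outside the time integral.

\begin{lemma}\label{L:en}
Assume (H1) and (H2). Then, for $t\le T_*$, all $z$, and every $C^1$ array $X$,
\begin{align}
\|X(t)\|_{L^2(B_z)}&\lesssim\|X(0)\|_{L^2(B_z^*)}+\int_0^t\big(b_z\|X\|_{L^2(B_z^*)}+\|LX\|_{L^2(B_z^*)}\big)\,dt',\label{E:en0}\\
\|u(t)\|^2_{H^s(B_z)}&\lesssim\|u(0)\|^2_{H^s(B_z^*)}+\int_0^t\big(\|u\|^2_{H^s(B_z^*)}+\|\nabla Z\|^2_{H^s(B_z^*)}\big)\,dt'.\label{E:ens}
\end{align}
The constants depend only on $C_0$ and $M$.
\end{lemma}

\begin{proof}
Take $\chi,\chi',\chi''\in C_c^\infty(B_z^*;[0,1])$, translates of fixed functions, such that $\chi=1$ on $B_z$ and each of $\chi',\chi''$ equals $1$ on the support of its predecessor. Define
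\[
\mathcal J^0=X\cdot\big(\chi''\mathcal H+(1-\chi'')I\big)X,\qquad\mathcal J^j=\chi'X\cdot\mathcal H\A^jX,\qquad L'=\partial_t+\chi'\A^j\partial_j .
\]
Then $\mathcal J^0$ is comparable to $|X|^2$.

On $B_z^*$, Lemma \ref{L:str} gives $|v|+|\nabla v|\lesssim b_z$. Also $|\nabla y|\lesssim1+\ep b_z$ and $\ep|v|\le1$, so $|v||\nabla y|\lesssim b_z$. Finally, $|\partial_ty|\lesssim b_z$. Indeed, $\partial_t\phi=\bar\phi_c'+\Pi$, and the only terms in \eqref{E:U} that are not $O(b_z)$ are $v\cdot\nabla w$, $c(\alpha-a)\nabla\psi$, and $a\nabla\Psi$. These are $O(cb_z)$ and occur in the equation for $w$, while $y$ contains only $\ep w$. It follows that
\[
|\partial_t\mathcal J^0+\partial_j\mathcal J^j|\lesssim b_z|X|^2+|X||L'X|,
\]
and integration over $\R^3$ yields
\begin{equation}\label{E:basic}
\|X(t)\|_{L^2}\lesssim\|X(0)\|_{L^2}+\int_0^t\big(b_z\|X\|_{L^2}+\|L'X\|_{L^2}\big)\,dt'.
\end{equation}
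By Friedrichs' lemma this holds whenever $X\in C_tL^2$ and $L'X\in L^1_tL^2$. Since $L'(\chi X)=\chi LX+(\partial_j\chi)\A^jX$, we obtain \eqref{E:en0}.

Now let $e_z=\|u\|_{H^s(B_z^*)}+\|\nabla Z\|_{H^s(B_z^*)}$. By Lemma \ref{L:str}(i),(iii) and \eqref{E:moser}, the following bounds hold with all norms taken on $B_z^*$:
\begin{gather*}
\|(\A,\B)\|_{W^{1,\infty}}\lesssim b_z,\qquad\|(\A,\B)\|_{H^s}\lesssim1+\|u\|_{H^s}+\|Z\|_{H^s}\lesssim b_z+e_z,\\
\|u\|_{W^{1,\infty}}+\|\nabla Z\|_{L^\infty}\lesssim\min(b_z,e_z).
\end{gather*}
We have
\[
L'\Lambda^s(\chi u)=\Lambda^s\big(\chi Lu+(\partial_j\chi)\A^ju\big)-[\Lambda^s,\chi'\A^j]\partial_j(\chi u).
\]
By \eqref{E:u}, \eqref{E:moser}, and \eqref{E:KP}, its $L^2$ norm is
\[
\lesssim b_ze_z+(b_z+e_z)\min(b_z,e_z)\lesssim b_ze_z .
\]
Apply \eqref{E:basic} to $\Lambda^s(\chi u)$, square, and use $(\int b_ze_z)^2\le M^2\int e_z^2$.
\end{proof}

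By \eqref{E:loc}, we may sum \eqref{E:ens} over all balls, with or without weights. Thus \emph{\eqref{E:ens} remains true if every norm in it is replaced by $\|\cdot\|_{H^s}$, or if every norm is replaced by $\|\cdot\|_{s,z}$.}

\section{Existence on the Newtonian Time Interval}\label{S:ex}

Let $\psi^L,\Pi^L$ correspond to the solution of $\ep^2\partial_t^2\Psi^L+\omega^2\Psi^L=0$ with the data \eqref{E:data}:
\begin{equation}\label{E:free}
\omega\psi^L+i\Pi^L=e^{-ict\omega}\big(c^{1/2}\omega f_c+ig_c\big),\qquad Z^L:=(a\nabla\omega^{-2}\Pi^L,\psi^L).
\end{equation}
The main part of $Z^L$ is
\[
Z_c^0(t)=(\zeta_c^0,\psi_c^0)(t):=c^{1/2}Z^0(ct),\qquad Z^0(\tau)=\big(-\nabla\omega^{-1}\sin(\tau\omega)f,\ \cos(\tau\omega)f\big).
\]
We introduce the initial layer $d_c(t)=\frac12\nabla\int_t^\infty|Z_c^0|^2\,dt'$. Since $\zeta_c^0$ is a gradient,
\begin{equation}\label{E:d}
d_c(0)=\nabla K_f,\qquad-\partial_td_c=\zeta_c^0\cdot\nabla\zeta_c^0+\psi_c^0\nabla\psi_c^0 .
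\end{equation}
Finally, put
\[
V=u-u_\infty-d_c,\qquad\Gamma=\nabla\omega^{-2}(\sigma-\sigma_\infty),\qquad\G=\ep\big(\|u\|_{H^s}+\|Z\|_{H^s}\big).
\]

\begin{theorem}[Uniform existence]\label{T:ex}
For all large $c$, the EN$^c_\kappa$ solution with the data of Section \ref{S:data} exists on $[0,T]$. It satisfies (H1), (H2), and
\begin{equation}
\sup_{t,z}\|u\|_{s,z}\le M',\qquad\sup_t\G\le1,\tag{H3}
\end{equation}
with $M,M'$ independent of $c$. Consequently, Lemmas \ref{L:free}--\ref{L:V} below hold on $[0,T]$.
\end{theorem}

\begin{proof}
We use continuous induction. Assume (H1)--(H3) on $[0,T_*]$. By Lemmas \ref{L:field} and \ref{L:V}, we have $\G=o(1)$, and $y=(\eta_\infty,\varrho_\infty,0,\log a)+o(1)$ uniformly. Thus $(\eta,p,\ep v,\phi)$ stays in a fixed compact subset of the interior of $\KK$. By Lemmas \ref{L:free}, \ref{L:field}, and \ref{L:V}, both quantities in (H2) are at most $C_0+o(1)$. By Lemma \ref{L:top}, $\|u\|_{s,z}\le C(M)$.

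Choose first $M>C_0$, then $M'>C(M)$, and then $c$ large. All the hypotheses are then strictly improved. By \eqref{E:u0}, we may also arrange that they hold strictly at $t=0$. For fixed $c$ the quantities in them are continuous in time, and Lemma \ref{L:field} bounds the norms in the continuation criterion. Hence the solution and the hypotheses extend to $[0,T]$.
\end{proof}

\subsection{The technical lemmas}
The first lemma concerns only the free wave. In the other three we assume (H1)--(H3) on $[0,T_*]$.

\begin{lemma}\label{L:free}
Uniformly in $z$, we have
\begin{gather*}
\tn{Z_c^0}+\tn{Z^L}+\int_0^T\|\Pi^L\|^2_{s,z}\,dt+\sup_t\|d_c\|_{s,z}\le C_0,\\
\tn{Z^L-Z_c^0}+\tn{(a-1)Z_c^0}+\int_0^T\big(\|Z_c^0\|_{s+1,z}+\|d_c\|^2_{s,z}\big)\,dt=o(1).
\end{gather*}
\end{lemma}

\begin{proof}
Let $\vartheta(\tau_0)^2=\sup_z\int_{\tau_0}^\infty\|Z^0\|^2_{s+1,z}\,d\tau$. By Lemma \ref{L:kato}, $\vartheta$ is bounded and tends to $0$ at infinity. We have $\tn{Z_c^0}\le\vartheta(0)$, and splitting $[0,T]$ at $t=\ep^{1/2}$ gives
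\[
\tn{(a-1)Z_c^0}+\int_0^T\|Z_c^0\|_{s+1,z}\,dt\le C_0\big(\ep^{1/4}+\vartheta(c^{1/2})\big).
\]
Next, $\|d_c(t)\|_{H^s(B_{z'})}\le C_0I_{z'}$, where $I_{z'}=\int_{ct}^\infty\|Z^0\|^2_{H^{s+1}(B_{z'})}\,d\tau$. Both $\sup_{z'}I_{z'}$ and $\sum_{z'}\langle z'-z\rangle^{-2}I_{z'}$ are at most $C_0\vartheta(ct)^2$. Hence $\|d_c(t)\|_{s,z}\le C_0\vartheta(ct)^2$, which proves both claims about $d_c$.

By \eqref{E:hardy} and Lemma \ref{L:kato},
\[
\tn{e^{\pm ict\omega}F}\le C_0\min\big(\|F\|_{Y^{s+1}},\ \ep^{1/2}\|F\|_{H^{s+1}}\big).
\]
The second bound shows that $f_c-f$ contributes $o(1)$ to $\tn{Z^L}$. Since $H^{s+1}$ is dense in $Y^{s+1}$ and $\omega^{-1}g_c$ converges in $Y^{s+1}$, the two bounds together show that $g_c$ contributes $o(1)$. What remains of $Z^L$ is $(a\zeta_c^0,\psi_c^0)$. The bound for $\Pi^L$ follows from Lemma \ref{L:kato} for the term with $f_c$, and from unitarity on $H^s$ for the term with $g_c$.
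\end{proof}

\begin{lemma}\label{L:field}
We have $\G=o(1)$, $\|\Pi-\Pi^L\|_{H^s}=o(1)$, and
\begin{equation}\label{E:Z}
Z=\Big(\zeta_\infty+\int_0^ta^2\Gamma\,dt',\ 0\Big)+Z^L+o(1)\quad\text{in }Y^{s+1}.
\end{equation}
\end{lemma}

\begin{proof}
By (H3), $y$ is bounded in $H^s(B_z)$ uniformly in $z$. Hence multiplication by $\FF$ is bounded on $H^s$, and \eqref{E:r} gives
\[
\|r\|_{H^s}+\ep\|\varrho v\|_{H^s}\lesssim\G .
\]
Put
\[
\N(t)=\ep^{1/2}+\|g_c-g\|_{H^s}+\|\mm g_c\|_{H^s}+\|\mm\sigma(0)\|_{H^s}+\int_0^t\G\,dt'.
\]
Then $\N\lesssim1$, and $\N(0)=o(1)$ because $g_c$ and $\sigma(0)$ converge in $H^s$. Since $\partial_t\sigma=-\dv(\varrho v)$, Lemma \ref{L:KG} applies to $\Psi-\Psi^L$ and gives
\[
\|\psi-\psi^L\|_{Y^{s+1}}+\|\Pi-\Pi^L\|_{H^s}\lesssim\N .
\]
By \eqref{E:free} and \eqref{E:osc}, the integrals over $[0,t]$ of $\Pi^L$, $a'\Pi^L$, and $a\nabla\psi^L$ are $O(\N(0))$ in $H^s$. Thus \eqref{E:zeta} yields \eqref{E:Z} with $O(\N)$ in place of $o(1)$. Likewise, the identities
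\[
\ep\zeta=-\int_0^ta\nabla\psi\,dt',\qquad\ep\psi=\ep^{1/2}f_c+\int_0^t\Pi\,dt'
\]
yield $\ep\|Z\|_{H^s}\lesssim\N$.

The version of \eqref{E:Z} just proved gives $\|\nabla Z\|_{H^s}\lesssim c^{1/2}+\int_0^t\|u\|_{H^s}\,dt'$. The $H^s$ form of \eqref{E:ens} and Gronwall's inequality then give $\|u\|_{H^s}\lesssim c^{1/2}$. Hence $\G\lesssim\N$, and Gronwall's inequality gives $\N\lesssim\N(0)=o(1)$.
\end{proof}

\begin{lemma}\label{L:top}
For large $c$, we have $\|u\|_{s,z}+\|\nabla\Gamma\|_{s,z}\le C(M)$, with $C(M)$ independent of $M'$.
\end{lemma}

\begin{proof}
By \eqref{E:hardy}, $\|\nabla\Gamma\|_{s,z}\le C_0(1+\|u\|_{s,z})$. Lemma \ref{L:free} and \eqref{E:Z} therefore give, for large $c$,
\[
\int_0^t\|\nabla Z\|^2_{s,z}\,dt'\le C_0+C_0\int_0^t\|u\|^2_{s,z}\,dt'.
\]
Insert this in the weighted form of \eqref{E:ens} and apply Gronwall's inequality.
\end{proof}

\begin{lemma}\label{L:V}
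We have $\|V\|_{W^{1,\infty}}+\|\Gamma\|_{W^{1,\infty}}=o(1)$.
\end{lemma}

\begin{proof}
Put $R=Z-(\zeta_\infty,0)-Z_c^0$. By Lemma \ref{L:free} and \eqref{E:Z},
\begin{equation}\label{E:R}
\int_0^t\|R\|^2_{1,z}\,dt'\lesssim o(1)+\int_0^t\|\Gamma\|^2_{1,z}\,dt'.
\end{equation}
Equations \eqref{E:u}, \eqref{E:uinf}, and \eqref{E:d} give
\begin{equation}\label{E:V}
\begin{split}
LV={}&-(\A^j-\A^j_\infty)\partial_jU_\infty-\A^j\partial_j(\zeta-\zeta_\infty+d_c)-\B^j\partial_j\psi\\
&+\zeta_c^0\cdot\nabla\zeta_c^0+\psi_c^0\nabla\psi_c^0 .
\end{split}
\end{equation}
We have $|w-w_\infty-\zeta_c^0|\le|V|+|d_c|+|R|$ and $\ep(|w|+|\psi|)\lesssim\G=o(1)$. Hence \eqref{E:exp} and \eqref{E:tay} give, on $B_z^*$,
\begin{align*}
\A^j&=\A^j_\infty+a^{-1}(\zeta_c^0)^jI+O(|V|+|d_c|+|R|)+o(1)b_z,\\
\B^j\partial_j\psi&=a\psi\nabla\psi+o(1)b_z|\nabla\psi| .
\end{align*}
The terms in \eqref{E:V} that are quadratic in $Z_c^0$ thus cancel up to a factor $O(|a-1|)$. Let $\tilde b_z=b_z+\|Z_c^0\|_{W^{1,\infty}(B_z^*)}$, which is bounded in $L^2_t$ uniformly in $z$. On $B_z^*$ we obtain
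\[
|LV|\lesssim\tilde b_z\big(|V|+|R|+|\nabla R|+Q\big)+|Z_c^0|+|\nabla Z_c^0|,
\]
where
\[
Q=|d_c|+|\nabla d_c|+|a-1||\nabla Z_c^0|+o(1)\big(|\nabla U_\infty|+|\nabla Z_c^0|\big).
\]
By Lemma \ref{L:free}, both $\int\|Q\|^2_{0,z}\,dt$ and $\int\|Z_c^0\|_{1,z}\,dt$ are $o(1)$. By \eqref{E:u0}, $V(0)=o(1)$ in $H^s$.

Apply \eqref{E:en0} to $V$, and remove $\tilde b_z$ by the Cauchy-Schwarz inequality in time. Then square and sum over the balls with weights, using Minkowski's inequality for the terms linear in $Z_c^0$. With \eqref{E:R}, this gives
\begin{equation}\label{E:V0}
\|V(t)\|^2_{0,z}\lesssim o(1)+\int_0^t\big(\|V\|^2_{0,z}+\|\Gamma\|^2_{1,z}\big)\,dt'.
\end{equation}

It remains to bound $\Gamma$. Since $|\sigma-\sigma_\infty|\le|V|$, \eqref{E:hardy} gives $\|\nabla\Gamma\|_{0,z}\lesssim\|V\|_{0,z}$ and $\|\Gamma(0)\|_{0,z}=o(1)$. The two continuity equations give
\[
\partial_t\Gamma=-\nabla\omega^{-2}\dv(\varrho v-\varrho_\infty v_\infty).
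\]
Since $\beta=a^{-1}+o(1)$ uniformly,
\[
|\varrho v-\varrho_\infty v_\infty|\lesssim|V|+|d_c|+|R|+|Z_c^0|+o(1)|w_\infty| .
\]
By \eqref{E:hardy}, Lemma \ref{L:free}, and \eqref{E:R}, $\|\Gamma(t)\|^2_{1,z}$ is therefore also bounded by the right side of \eqref{E:V0}. Gronwall's inequality gives $\|V\|_{0,z}+\|\Gamma\|_{1,z}=o(1)$. By Lemmas \ref{L:free} and \ref{L:top}, $V$ and $\Gamma$ are bounded in $H^s(B_z)$ uniformly in $z$. As $s>5/2$, interpolation on each ball completes the proof.
\end{proof}

\section{The Non-Relativistic Limit}\label{S:main}

We now write $W_c,\Psi_c$ for the EN$^c_\kappa$ solution when the distinction matters, and we set
\[
\dot W_c=(W_c-\bar W_c)-(W_\infty-\bar W_\infty).
\]
If $\kappa>0$, then $\dot W_c=W_c-W_\infty$ and $X^k=H^k$. Two more lemmas precede the main theorem.

\subsection{Stability in global Sobolev norms}

\begin{lemma}\label{L:stab}
Suppose that $\|\Psi(0)\|_{H^{s+1}}=o(c)$ and $\|\partial_t\Psi(0)\|_{H^s}=o(c^2)$. Then $\|u\|_{H^s}+\|Z\|_{Y^{s+1}}\lesssim1$ on $[0,T]$, and
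\[
\delta_c:=\ep^2+\sup_t\big(\|\Pi\|_{H^s}+\ep\|\psi\|_{H^s}+\|\psi\|^2_{Y^{s+1}}+\ep^2\|w\|_{H^s}\big)=o(1).
\]
Moreover, uniformly on $[0,T]$,
\[
\|V\|_{H^{s-1}}+\|r\|_{H^s}+\|\dot W_c\|_{X^{s-1}}\lesssim\delta_c,\qquad\|\dot W_c\|_{X^s}=o(1).
\]
\end{lemma}

\begin{proof}
Here $f=g=0$, so $Z_c^0=0$, $d_c=0$, and $V=u-u_\infty$. By \eqref{E:free}, $\|Z^L\|_{Y^{s+1}}+\|\Pi^L\|_{H^s}=o(1)$. Thus \eqref{E:Z} gives $\|Z\|_{Y^{s+1}}\lesssim1+\int_0^t\|u\|_{H^s}\,dt'$, and the $H^s$ form of \eqref{E:ens} proves the first claim. Lemma \ref{L:field} gives $\delta_c=o(1)$.

It follows that $\A^j$ is bounded in $\M^s$ and that $\mathcal H$ is uniformly Lipschitz in $(t,x)$. For $k\in\{s-1,s\}$, the energy current without cutoffs and \eqref{E:comm} give
\begin{equation}\label{E:glob}
\|X(t)\|_{H^k}\lesssim\|X(0)\|_{H^k}+\int_0^t\|LX\|_{H^k}\,dt'.
\end{equation}
Lemma \ref{L:str} and the definition of $U(0)$ give
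\[
\|V(0)\|_{H^s}+\|r\|_{H^s}\lesssim\delta_c,\qquad\|\B^j\partial_j\psi\|_{H^s}\lesssim(\ep+\|\psi\|_{Y^s})\|\psi\|_{Y^{s+1}}\lesssim\delta_c .
\]
Using \eqref{E:zeta} and then \eqref{E:exp}, we find that
\begin{equation}\label{E:diff}
\|\zeta-\zeta_\infty\|_{Y^{k+1}}+\|\A-\A_\infty\|_{\M^k}+\|\dot W_c\|_{X^k}\lesssim\delta_c+\sup_{[0,t]}\|V\|_{H^k}.
\end{equation}
For $k=s-1$, the right side also bounds $\|LV\|_{H^{s-1}}$, by \eqref{E:V}. Hence \eqref{E:glob} and Gronwall's inequality give $\|V\|_{H^{s-1}}\lesssim\delta_c$.

For $k=s$ we mollify, in the spirit of Bona and Smith \cite{BS}. Let $J_\lambda$ be a Friedrichs mollifier, and put
\[
e_\lambda=L_\infty(J_\lambda-1)u_\infty=(J_\lambda-1)L_\infty u_\infty+[\A^j_\infty,J_\lambda]\partial_ju_\infty .
\]
Then $e_\lambda\to0$ in $L^1_tH^s$ as $\lambda\to0$. For the first term this follows from \eqref{E:uinf}. For the second it follows from Friedrichs' lemma, \eqref{E:comm}, dominated convergence, and the identity
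\begin{align*}
\Lambda^s[\A^j_\infty,J_\lambda]\partial_ju_\infty={}&[\A^j_\infty,J_\lambda]\partial_j\Lambda^su_\infty\\
&+[\Lambda^s,\A^j_\infty]\partial_jJ_\lambda u_\infty-J_\lambda[\Lambda^s,\A^j_\infty]\partial_ju_\infty .
\end{align*}
The array $X=u-J_\lambda u_\infty$ satisfies
\[
LX=-(\A^j-\A^j_\infty)\partial_j(J_\lambda u_\infty+\zeta_\infty)-\A^j\partial_j(\zeta-\zeta_\infty)-\B^j\partial_j\psi-e_\lambda .
\]
We already know that $\|\A-\A_\infty\|_{L^\infty}\lesssim\delta_c$. So \eqref{E:Mprod} and \eqref{E:diff} give
\[
\|LX\|_{H^s}\lesssim\lambda^{-1}\delta_c+\sup_{[0,t]}\|V\|_{H^s}+\|e_\lambda\|_{H^s}\qquad(0<\lambda\le1).
\]
By \eqref{E:glob} and Gronwall's inequality,
\[
\sup_t\|V\|_{H^s}\lesssim\lambda^{-1}\delta_c+\sup_t\|(J_\lambda-1)u_\infty\|_{H^s}+\|e_\lambda\|_{L^1_tH^s}.
\]
Let $c\to\infty$ and then $\lambda\to0$, and use \eqref{E:diff}.
\end{proof}

\subsection{The potential launched by prepared data}
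In \cite{Sp2}, the rate $c^{-1}$ comes from the bound $\partial_t^2\Psi=O(c)$. We remove the factor $c$.

\begin{lemma}\label{L:prep}
For prepared data, uniformly on $[0,T]$,
\[
\|w\|_{H^s}+\|\Psi\|_{H^{s+1}}+\|\partial_t\Psi\|_{H^s}+\|\partial_t^2\Psi\|_{H^{s-1}}\lesssim1 .
\]
\end{lemma}

\begin{proof}
Lemma \ref{L:stab} applies. Let $\mathcal X(t)=1+\sup_{[0,t]}\|\Psi\|_{H^s}$. Since $\|\zeta\|_{L^2}\lesssim\mathcal X$, we have $\|w\|_{H^s}\lesssim\mathcal X$, and \eqref{E:r} gives $\|r\|_{H^s}\lesssim\ep^2\mathcal X$.

Define an approximate potential $a\Theta$ by requiring that it have the Cauchy data $(\Psi_0,\Psi_1)$ and that
\begin{equation}\label{E:Theta}
\partial_t(a\partial_t\Theta)=-\omega^{-2}\Big[\partial_i\partial_j(\varrho v^iw^j)+\Delta(P-\bar P+\bar S\Psi)+\dv\big((S-\bar S)\nabla\Psi\big)\Big].
\end{equation}
The functions $P-\bar P$ and $S-\bar S$ have the form $\FF\,(y-\bar y)$ and are bounded in $H^s$. The operator $\omega^{-2}\dv$ maps $H^{k-1}\cap L^1$ to $H^k$, because $|\xi|^{-1}\in L^2_{\rm loc}(\R^3)$. So the right side of \eqref{E:Theta} is $O(\mathcal X)$ in $H^s$, and
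\[
\|\Theta\|_{H^s}+\|\partial_t\Theta\|_{H^s}\lesssim1+\int_0^t\mathcal X\,dt',\qquad\|\partial_t^2\Theta\|_{H^s}\lesssim\mathcal X .
\]
By \eqref{E:mom} and \eqref{E:prep},
\begin{equation}\label{E:j}
a\,\omega^2\partial_t\Theta=\dv j,\qquad j:=\varrho w-(\varrho w)(0)+\varrho_0v_0 .
\end{equation}
Hence $e=\sigma+\omega^2\Theta$ satisfies $e(0)=\sigma(0)-\sigma_\infty(0)=O(\ep^2)$ in $H^s$, and $\partial_te=\dv(j/a-\varrho v)$. Since $j-\varrho w=O(\ep^2)$ in $H^s$, the expansion of $\beta$ in \eqref{E:exp} gives
\begin{equation}\label{E:flux}
\|j/a-\varrho v\|_{H^s}\lesssim(\ep^2+\ep\|\psi\|_{Y^s})\mathcal X\lesssim\ep\mathcal X .
\end{equation}

The difference $\Xi=\Psi-a\Theta$ has zero Cauchy data and solves
\[
\ep^2\partial_t^2\Xi+\omega^2\Xi=F:=-ae-r-\ep^2\partial_t^2(a\Theta).
\]
Lemma \ref{L:KG} gives
\[
c\|\omega\Xi\|_{H^s}+\|\partial_t\Xi\|_{H^s}\lesssim1+\int_0^t\mathcal X\,dt'.
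\]
Thus $\|\partial_t\Psi\|_{H^s}\lesssim1+\int_0^t\mathcal X\,dt'$, and $\mathcal X\lesssim1$ by Gronwall's inequality. By \eqref{E:j}, $\|\omega\Theta\|_{H^s}\lesssim1$. This proves the first three bounds.

Now \eqref{E:U} shows that $\partial_tU$ is bounded in $H^{s-1}$. Differentiating \eqref{E:r} and \eqref{E:Theta} in time, we obtain $\partial_tr=O(\ep^2)$ and $\partial_t^3\Theta=O(1)$ in $H^{s-1}$. The first inequality in \eqref{E:flux} now gives $\partial_te=O(\ep^2)$ in $H^{s-1}$. So $F(0)$ and $\partial_tF$ are $O(\ep^2)$ in $H^{s-1}$. The last bound follows from Duhamel's formula in the form
\[
\ep^2\partial_t^2\Xi(t)=\cos(ct\omega)F(0)+\int_0^t\cos\big(c(t-t')\omega\big)\partial_tF(t')\,dt'.\qedhere
\]
\end{proof}

\subsection{Statement and proof of the main theorem}

\begin{theorem}[The non-relativistic limit]\label{T:main}
Let $\kappa\ge0$ and $s>5/2$, and assume \eqref{E:eos}. Take fluid data as in Section \ref{S:data} and gravitational data satisfying \eqref{E:data}. Let $[0,T]$ be any interval on which the solution $W_\infty$ of \eqref{E:EP} with the data \eqref{E:kick} is regular. Then the EN$^c_\kappa$ solution exists on $[0,T]$ for all large $c$, and the following hold as $c\to\infty$.
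\begin{enumerate}
\item[(a)] $\nabla\Psi_c\to\nabla\Psi_\infty$ in distributions on $(0,T)\times\R^3$, and
\[
\sup_{[0,T]}\|(\eta_c,p_c)-(\eta_\infty,p_\infty)\|_{W^{1,\infty}}+\sup_z\int_0^T\|v_c-v_\infty\|_{W^{1,\infty}(B_z)}\,dt\to0 .
\]
\item[(b)] If $\|\Psi_c(0)\|_{H^{s+1}}=o(c)$ and $\|\partial_t\Psi_c(0)\|_{H^s}=o(c^2)$, then
\[
\sup_{[0,T]}\|\dot W_c\|_{X^s}\to0 .
\]
\item[(c)] If the data are prepared, then
\[
\sup_{[0,T]}\Big(\|\dot W_c\|_{X^{s-1}}+\|(\kappa^2-\Delta)(\Psi_c-\Psi_\infty)\|_{H^{s-1}}\Big)\le Cc^{-2}.
\]
For $\kappa>0$ this says that $\|W_c-W_\infty\|_{H^{s-1}}+\|\Psi_c-\Psi_\infty\|_{H^{s+1}}\le Cc^{-2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Existence is Theorem \ref{T:ex}. By Lemmas \ref{L:field} and \ref{L:V}, $y\to(\eta_\infty,\varrho_\infty,0,\log a)$ in $L^\infty_tW^{1,\infty}$. Hence $(\eta,p,\beta)\to(\eta_\infty,p_\infty,a^{-1})$ in the same norm. By \eqref{E:Z} and Lemmas \ref{L:free} and \ref{L:V}, each of $V$, $d_c$, and $\zeta-\zeta_\infty$ tends to $0$ in $L^1_tW^{1,\infty}(B_z)$, uniformly in $z$. So does $w-w_\infty$, and therefore so does
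\[
v-v_\infty=\beta(w-w_\infty)+(\beta-a^{-1})w_\infty .
\]
Finally, $\nabla\Psi_c-\nabla\Psi_\infty=-a^{-1}\partial_t(\zeta-\zeta_\infty)$. This proves (a).

Part (b) is contained in Lemma \ref{L:stab}. For prepared data, Lemma \ref{L:prep} gives $\delta_c\lesssim\ep^2$. Part (c) then follows from Lemmas \ref{L:stab} and \ref{L:prep} and the identity
\[
\omega^2(\Psi_c-\Psi_\infty)=-\ep^2\partial_t^2\Psi_c-a(\sigma-\sigma_\infty)-r.\qedhere
\]
\end{proof}

\subsection{Sharpness}

\begin{theorem}\label{T:sharp}
In the setting of Theorem \ref{T:main}, the following hold.
\begin{enumerate}
\item[(a)] If exactly one of $f,g$ is nonzero, then the limit is not the EP$_\kappa$ solution with the data $W_0$.
\item[(b)] If $\Psi_c(0)=cf_1$ with $0\ne f_1\in H^{s+1}$ and $\partial_t\Psi_c(0)=0$, then $v_c$ does not converge uniformly on $[0,T]\times\R^3$.
\item[(c)] Suppose that the data are prepared, that $W_0-(\bar\eta,\bar p,0)$ has compact support, and that $\Psi_1$ does not. Then
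\[
\liminf_{c\to\infty}c^2\|\dot W_c\|_{L^\infty([0,T]\times\R^3)}>0 .
\]
Such data exist for every $\kappa\ge0$ and every equation of state satisfying \eqref{E:eos}.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Lemma \ref{L:K} and the injectivity of $\nabla\omega^{-2}$, we have $v_\infty(0)\ne v_0$.

(b) Here $f=g=0$, and \eqref{E:Z} and Lemma \ref{L:V} give
\[
v_c-v_\infty=-\nabla\omega^{-1}\sin(ct\omega)f_1+o(1)
\]
uniformly. At $t=1/c$ the main term is a fixed nonzero function.

(c) Suppose that $c^2\dot W_c\to0$ uniformly along a sequence. By Lemma \ref{L:prep}, $\Psi_c$ is bounded in $W^{2,\infty}([0,T]\times\R^3)$. Along a subsequence, $\Psi_c\to\Psi_*$ in $C^1_{\rm loc}$, with $\partial_t\Psi_*(0)=\Psi_1$. By \eqref{E:eos} and \eqref{E:bg}, we may also assume that $c^2\log(n/\RR_\infty)$, $c^2(\bar p_c-\bar p_\infty)$, and $c^2(\bar\phi_c-\log a)$ converge in every $C^k_{\rm loc}$. Since $\varrho_c=ne^{3\phi}\gamma$, we obtain locally uniformly
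\[
c^2\log(\varrho_c/\varrho_\infty)\to\Omega:=\Omega_0(t,\eta_\infty,p_\infty)+3\Psi_*+\tfrac12|v_\infty|^2,
\]
with $\Omega_0$ smooth. Subtract the two continuity equations, multiply by $c^2$, and pass to the limit. This gives $\partial_t(\varrho_\infty\Omega)+\dv(\varrho_\infty\Omega v_\infty)=0$. As $\Omega$ is $C^1$, it follows that $(\partial_t+v_\infty\cdot\nabla)\Omega=0$.

At $t=0$ and for large $|x|$, we have $v_\infty=0$, while $\eta_\infty,p_\infty$ and their time derivatives do not depend on $x$. Hence $\Psi_1$ is constant for large $|x|$. Being in $L^2$, it has compact support, which is a contradiction.

For an example, take $\eta_0=\bar\eta$, $p_0=\bar p$, and $v_0=(\chi,0,0)$ with $0\le\chi\in C_c^\infty$, $\chi\ne0$. Then $\Psi_0=0$ and $\omega^2\Psi_1=\bar\varrho_\infty\partial_1\chi$. If $\Psi_1$ had compact support, then pairing with $\kappa^{-1}\sinh(\kappa x^1)$, or with $x^1$ if $\kappa=0$, would give $\int\chi\cosh(\kappa x^1)\,dx=0$, which is false.
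\end{proof}

\subsection{Isolated bodies}
Let $\nu$ be a positive integer and let $\mathsf A(\eta)>0$ be smooth. In terms of Makino's variable $\lambda$ \cite{Mak}, the polytropic equation of state with exponent $1+2/\nu$ is
\[
p=\lambda^{\nu+2},\qquad\RR_c=\mathsf A(\eta)\lambda^\nu+\tfrac\nu2\ep^2\lambda^{\nu+2}.
\]
Multiply \eqref{E:2} by $(\nu+2)\lambda$ and divide \eqref{E:3} by $\lambda^\nu$. The fluid equations become a symmetric hyperbolic system for $W=(\eta,\lambda,v)$ whose coefficients are smooth across $\lambda=0$, and the same is true for $c=\infty$. Take as background the vacuum $\bar W=(\bar\eta,0,0)$, with $\bar\Phi_c=0$, $\bar\varrho_\infty=0$, and $a\equiv1$. For $\kappa=0$, \eqref{E:EP} is then the classical Euler-Poisson system.

\begin{theorem}\label{T:vac}
In this setting, parts (a) and (b) of Theorems \ref{T:main} and \ref{T:sharp} hold for every $\kappa\ge0$, with $\lambda$ in place of $p$. The data need only satisfy $\eta_0>0$, $\lambda_0\ge0$, and $W_0-\bar W\in H^s$, and no positive lower bound on $\lambda_\infty$ is required.
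\end{theorem}

\begin{proof}
Use
\[
h=1+\frac{(\nu+2)\ep^2\lambda^2}{2\mathsf A},\qquad n=\mathsf A\lambda^\nu,\qquad\ell=\lambda(\mathsf Ae^{3\phi}\gamma)^{1/\nu},
\]
so that $\varrho=\ell^\nu$. Equations \eqref{E:can} and \eqref{E:field} still hold, with $\mu^{-1}\nabla p=(\nu+2)(\mathsf Ah)^{-1}\lambda\nabla\lambda$. In addition, $\D\ell+\nu^{-1}\ell\dv v=0$.

Replace $(p,\varrho)$ by $(\lambda,\ell)$ in the definitions of $\KK$, $U$, and $y$. The map $(\eta,\lambda,\ep v,\phi)\mapsto y$ is a diffeomorphism across $\lambda=0$, so Lemma \ref{L:str} holds with the same proof. The only other change is that $\sigma=\ell^\nu$ is no longer a component of $u$. That fact was used only through three bounds:
\[
\|\sigma\|_{H^s(B_z)}\le C_0\|u\|_{H^s(B_z)},\quad|\sigma-\sigma_\infty|\le C_0|V|,\quad\|\sigma-\sigma_\infty\|_{H^k}\lesssim\|V\|_{H^k},
\]
the last for $k\in\{s-1,s\}$ and only where $u$ is bounded in $H^s$. All three follow from (H1) and \eqref{E:moser}.
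\end{proof}

\appendix

\section{Linear Klein-Gordon Estimates}

For $\varphi\in C^1([0,T])$ and $0\le t_1\le t_2\le T$, the trivial bound and one integration by parts give the symbol estimate
\begin{equation}\label{E:osc}
\Big|\int_{t_1}^{t_2}\varphi(t)e^{\pm ict\omega}\,dt\Big|\le C(\varphi,T)\,\mm .
\end{equation}

\begin{lemma}\label{L:KG}
Let $\ep^2\partial_t^2\Xi+\omega^2\Xi=ae+F$ with zero Cauchy data, where $\partial_te=\dv\mathbf j$. Then
\[
\ep\|\omega\Xi(t)\|_{H^s}+\ep^2\|\partial_t\Xi(t)\|_{H^s}\lesssim\|\mm e(0)\|_{H^s}+\int_0^t\big(\ep\|\mathbf j\|_{H^s}+\|F\|_{H^s}\big)\,dt'.
\]
\end{lemma}

\begin{proof}
We have $\ep\omega\Xi+i\ep^2\partial_t\Xi=i\int_0^te^{-ic(t-t')\omega}(ae+F)\,dt'$. Insert $e(t')=e(0)+\int_0^{t'}\dv\mathbf j$, exchange the integrals, and use \eqref{E:osc} together with $|\xi|\mm\le\ep$.
\end{proof}

The next estimate is a form of the classical Kato smoothing, or local energy decay, inequality; compare \cite{KY}.

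\begin{lemma}\label{L:kato}
For $F\in H^k$, we have $\sup_z\int_\R\|e^{i\tau\omega}F\|^2_{k,z}\,d\tau\le C\|F\|^2_{H^k}$. Moreover, $\sup_z\int_{|\tau|>\tau_0}\|e^{i\tau\omega}F\|^2_{k,z}\,d\tau\to0$ as $\tau_0\to\infty$.
\end{lemma}

\begin{proof}
We may take $k=0$. Let $S_\rho$ be the sphere $|\xi|=\rho$, and put $F_\rho(x)=(2\pi)^{-3}\int_{S_\rho}e^{ix\cdot\xi}\hat F\,dS$. Plancherel's theorem in $\tau$ gives
\begin{equation}\label{E:pl}
\int_\R|e^{i\tau\omega}F(x)|^2\,d\tau=2\pi\int_0^\infty|F_\rho(x)|^2\,\frac{(\kappa^2+\rho^2)^{1/2}}{\rho}\,d\rho .
\end{equation}
By integration along rays and Hardy's inequality,
\[
\int_{S_\rho}|G|^2\,dS\le2\int_{|\xi|>\rho}\frac{\rho^2}{|\xi|^2}|G||\nabla G|\,d\xi\le4\min(1,\rho)\|G\|^2_{H^1}.
\]
By duality, $\|F_\rho\|^2_{0,z}\le C\min(1,\rho)\|\hat F\|^2_{L^2(S_\rho)}$. With \eqref{E:pl}, this proves the first claim.

For the second claim we may therefore assume that $\hat F\in C_c^\infty(\R^3\setminus\{0\})$. Stationary phase gives $\|e^{i\tau\omega}F\|_{L^\infty}=O(|\tau|^{-1})$, so the $L^5$ norm is $O(|\tau|^{-3/5})$. Since $\langle x\rangle^{-1}\in L^{10/3}$, we get $\|e^{i\tau\omega}F\|^2_{0,z}=O(|\tau|^{-6/5})$ uniformly in $z$.
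\end{proof}

\begin{lemma}\label{L:K}
If $f\in H^{s+1}$, then $\nabla K_f\in H^s$. If $f\ne0$, then $\nabla K_f\ne0$.
\end{lemma}

\begin{proof}
The integrand in \eqref{E:K} is even in $\tau$. For fixed $x$, the functions $e^{i\tau\omega}F$ and $e^{-i\tau\omega}F$ are orthogonal in $L^2(d\tau)$, since their time frequencies have opposite signs. Hence $8K_f$ is the sum of \eqref{E:pl} over $F=f$ and $F=\partial_j\omega^{-1}f$, $j=1,2,3$.

The Stein-Tomas theorem \cite{St} and scaling give $\|F_\rho\|_{L^4}\le C\rho^{1/4}\|\hat F\|_{L^2(S_\rho)}$. The Fourier transform of $|F_\rho|^2$ is supported in $|\xi|\le2\rho$. Therefore
\[
\|\nabla K_f\|_{H^s}\le C\int_0^\infty\langle\rho\rangle^{s+3/2}\|\hat f\|^2_{L^2(S_\rho)}\,d\rho\le C\|f\|^2_{H^{s+1}}.
\]
By Lemma \ref{L:kato}, $\int\langle x\rangle^{-2}K_f\,dx<\infty$. So $K_f$ can be constant only if it vanishes, and then $f=0$.
\end{proof}

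\section{Sobolev-Moser Estimates}

For $k\ge0$, the localization principle for Sobolev spaces with polynomial weights \cite{T,ET} gives
\begin{equation}\label{E:loc}
\|F\|^2_{H^k}\simeq\sum_{z'}\|F\|^2_{H^k(B_{z'})},\qquad\|F\|^2_{k,z}\simeq\sum_{z'}\langle z'-z\rangle^{-2}\|F\|^2_{H^k(B_{z'})},
\end{equation}
and the same holds with $B^*_{z'}$ in place of $B_{z'}$. We also have, with $k\ge1$ in the first inequality,
\begin{equation}\label{E:hardy}
\|F\|_{k,z}\le C\|F\|_{Y^k},\qquad\|\partial_i\partial_j\omega^{-2}F\|_{k,z}\le C\|F\|_{k,z}.
\end{equation}
The first is Hardy's inequality at low frequencies and is trivial at high frequencies. For the second, the symbol $m=\xi_i\xi_j/(\kappa^2+|\xi|^2)$ satisfies $|m|+|\xi||\nabla m|\le C$. By Hardy's inequality, multiplication by $m$ is bounded on $H^1(\R^3_\xi)$, and hence on $H^{-1}(\R^3_\xi)$, which is the Fourier image of $\langle x\rangle L^2$.

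The following estimates are standard \cite{BCD}. For $k>0$, and for smooth $\mathcal F$ with $\mathcal F(0)=0$,
\begin{equation}\label{E:moser}
\begin{gathered}
\|FG\|_{H^k}\le C\big(\|F\|_{L^\infty}\|G\|_{H^k}+\|F\|_{H^k}\|G\|_{L^\infty}\big),\\
\|\mathcal F(G)\|_{H^k}\le C(\mathcal F,\|G\|_{L^\infty})\|G\|_{H^k}.
\end{gathered}
\end{equation}
They hold on $\R^3$ and, by extension, on balls. The last constant involves only finitely many derivatives of $\mathcal F$. Splitting $F$ into low and high frequencies gives
\begin{equation}\label{E:Mprod}
\|FG\|_{H^k}\le C\big(\|F\|_{L^\infty}\|G\|_{H^k}+\|F\|_{\M^k}\|G\|_{L^\infty}\big).
\end{equation}
For $k>3/2$ we have $Y^k\subset\M^k$, multiplication by an element of $\M^k$ is bounded on $H^k$ and on $Y^k$, and $G\mapsto\mathcal F(G)$ is Lipschitz on bounded subsets of $H^k$ and of $\M^k$.

We use the commutator estimates of \cite{KP} and \cite{L}, respectively:
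\begin{align}
\|[\Lambda^s,F]\partial_jG\|_{L^2}&\le C\big(\|\nabla F\|_{L^\infty}\|G\|_{H^s}+\|F\|_{H^s}\|\nabla G\|_{L^\infty}\big),\label{E:KP}\\
\|[\Lambda^k,F]\partial_jG\|_{L^2}&\le C\|\nabla F\|_{H^{s-1}}\|G\|_{H^k}\qquad(0\le k\le s).\label{E:comm}
\end{align}
Finally, Friedrichs' lemma states that for Lipschitz $F$ the operators $[F,J_\lambda]\partial_j$ are uniformly bounded on $L^2$ and tend to $0$ strongly as $\lambda\to0$.

\begin{thebibliography}{BCD}
\bibitem[BCD]{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem[B]{B} S. Bauer, \emph{Post-Newtonian approximation of the Vlasov-Nordstr\"om system}, Comm. Partial Differential Equations 30 (2005).
\bibitem[BS]{BS} J. Bona, R. Smith, \emph{The initial-value problem for the Korteweg-de Vries equation}, Philos. Trans. Roy. Soc. London A 278 (1975).
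\bibitem[CL]{CL} S. Calogero, H. Lee, \emph{The non-relativistic limit of the Nordstr\"om-Vlasov system}, Commun. Math. Sci. 2 (2004).
\bibitem[C]{C} D. Christodoulou, \emph{The Action Principle and Partial Differential Equations}, Princeton Univ. Press, 2000.
\bibitem[ET]{ET} D. Edmunds, H. Triebel, \emph{Function Spaces, Entropy Numbers, Differential Operators}, Cambridge Univ. Press, 1996.
\bibitem[K]{K} T. Kato, \emph{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Rational Mech. Anal. 58 (1975).
\bibitem[KP]{KP} T. Kato, G. Ponce, \emph{Commutator estimates and the Euler and Navier-Stokes equations}, Comm. Pure Appl. Math. 41 (1988).
\bibitem[KY]{KY} T. Kato, K. Yajima, \emph{Some examples of smooth operators and the associated smoothing effect}, Rev. Math. Phys. 1 (1989).
\bibitem[KM]{KM} S. Klainerman, A. Majda, \emph{Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids}, Comm. Pure Appl. Math. 34 (1981).
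\bibitem[LL]{LL} L. Landau, E. Lifshitz, \emph{Mechanics}, 3rd ed., Pergamon, 1976.
\bibitem[L]{L} D. Lannes, \emph{Sharp estimates for pseudo-differential operators with symbols of limited smoothness and commutators}, J. Funct. Anal. 232 (2006).
\bibitem[LO]{LO} C. Liu, T. Oliynyk, \emph{Cosmological Newtonian limits on large spacetime scales}, arXiv:1711.10896.
\bibitem[Maj]{Maj} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.
\bibitem[Mak]{Mak} T. Makino, \emph{On a local existence theorem for the evolution equation of gaseous stars}, in Patterns and Waves, North-Holland, 1986.
\bibitem[O1]{O1} T. Oliynyk, \emph{The Newtonian limit for perfect fluids}, Comm. Math. Phys. 276 (2007); arXiv:0810.3744.
\bibitem[O2]{O2} T. Oliynyk, \emph{Post-Newtonian expansions for perfect fluids}, Comm. Math. Phys. 288 (2009); arXiv:0810.3752.
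\bibitem[O3]{O3} T. Oliynyk, \emph{The fast Newtonian limit for perfect fluids}, arXiv:0908.4455.
\bibitem[R]{R} A. Rendall, \emph{The Newtonian limit for asymptotically flat solutions of the Vlasov-Einstein system}, Comm. Math. Phys. 163 (1994).
\bibitem[Sp1]{Sp1} J. Speck, \emph{Well-posedness for the Euler-Nordstr\"om system with cosmological constant}, J. Hyperbolic Differ. Equ. 6 (2009); arXiv:0802.2090.
\bibitem[Sp2]{Sp2} J. Speck, \emph{The non-relativistic limit of the Euler-Nordstr\"om system with cosmological constant}, Rev. Math. Phys. 21 (2009); arXiv:0810.2369.
\bibitem[St]{St} E. Stein, \emph{Harmonic Analysis}, Princeton Univ. Press, 1993.
\bibitem[T]{T} H. Triebel, \emph{Theory of Function Spaces II}, Birkh\"auser, 1992.
\bibitem[U]{U} S. Ukai, \emph{The incompressible limit and the initial layer of the compressible Euler equation}, J. Math. Kyoto Univ. 26 (1986).
\end{thebibliography}

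\end{document}
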